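\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,booktabs}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bX}{\bm{X}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bu}{\bm{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ds}{\,\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}_n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\ko}{\mathfrak{o}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof that Azadkia--Chatterjee's correlation coefficient\\ adapts to manifold data}
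\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{HH} showed that, under independence, Azadkia--Chatterjee's correlation coefficient is asymptotically normal, with a variance determined by the dimension of the manifold that carries the covariates. We give a short, self-contained proof. Deleting the observations in the order of their response ranks writes the coefficient exactly as a constant plus a martingale with bounded increments, so no H\'ajek representation or external central limit theorem is needed. Both geometric constants in the variance come from one rescaling at a Lebesgue point, and counting the edges of the nearest neighbor graph replaces the tail estimates.
\end{abstract}

\section{Introduction}

Let $(\bX_1,Y_1),\ldots,(\bX_n,Y_n)$ be an independent sample from the law of $(\bX,Y)\in\R^d\times\R$. Write $R_i$ for the rank of $Y_i$, and $N(i)\neq i$ for the index of a Euclidean nearest neighbor (NN) of $\bX_i$. Ties in distance may be broken by any rule, random or not, that does not use the responses. Following \citet{C21}, \citet{AC} proposed to measure the dependence of $Y$ on $\bX$ by
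\begin{equation}\label{eq:xi}
\xi_n:=\frac{6}{n^2-1}\sum_{i=1}^n\min\{R_i,R_{N(i)}\}-\frac{2n+1}{n-1}.
\end{equation}
Testing independence with $\xi_n$ requires its null distribution. For covariates on a manifold, the limit is given by the following theorem, which this paper proves anew. Throughout, $\lambda$ is Lebesgue measure, $\mathcal H^m$ is $m$-dimensional Hausdorff measure, and $B(\bx,r)$ is the closed ball with center $\bx$ and radius $r$.

\begin{theorem}[{\citealp[Theorem 1.1 of the arXiv version]{HH}}]\label{thm:main}
Suppose that $\bX$ and $Y$ are independent, with a fixed continuous joint distribution function, and that
\begin{enumerate}[itemsep=0ex,label=(\roman*)]
\item $\bX$ takes values in an $m$-dimensional $C^\infty$ submanifold $\M$ of $\R^d$, where $1\le m\le d$;
\item the law $\mu$ of $\bX$ is absolutely continuous with respect to the restriction of $\mathcal H^m$ to $\M$.
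\end{enumerate}
Then
\[
\sqrt n\,\xi_n\longrightarrow N\Big(0,\frac25+\frac25\kq_m+\frac45\ko_m\Big)\quad\text{in distribution},
\]
where
\begin{gather*}
\kq_m:=\Big\{2-I_{3/4}\Big(\frac{m+1}2,\frac12\Big)\Big\}^{-1},\qquad
I_x(a,b):=\frac{\int_0^xt^{a-1}(1-t)^{b-1}\ds t}{\int_0^1t^{a-1}(1-t)^{b-1}\ds t},\\
\ko_m:=\iint_{\max(\|\bw_1\|,\|\bw_2\|)<\|\bw_1-\bw_2\|}\exp\Big[-\lambda\big\{B(\bw_1,\|\bw_1\|)\cup B(\bw_2,\|\bw_2\|)\big\}\Big]\ds\bw_1\ds\bw_2,
\end{gather*}
and $\bw_1,\bw_2$ range over $\R^m$.
\end{theorem}

\begin{remark}
The density of $\mu$ need not be bounded or continuous, and $\M$ need not be closed or bounded. The proof uses only that $\M$ is $C^1$. Submanifolds are taken to be embedded; Remark~\ref{rem:immersed} covers immersed ones. The journal version of \citet{HH} also has an extension to non-Euclidean metrics, which is not treated here.
\end{remark}

\subsection{Literature review}

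Three groups of earlier results are closest to Theorem~\ref{thm:main}.
\begin{enumerate}[itemsep=0ex,label=(\arabic*)]
\item \citet{SDH}, building on \citet{DGS}, proved the case in which $\bX$ has a Lebesgue density on $\R^d$.
\item \citet{HH} gave the only proof of the manifold case known to us; our comparisons refer to their arXiv version. They take asymptotic normality and a H\'ajek representation from \citet{LH}, whose argument rests in turn on the NN central limit theorem (CLT) of \citet{C08}. They then compute the variance of the H\'ajek statistic, and find $\kq_m$ and $\ko_m$ in two separate analyses that extend \citet{Dev} and \citet{Hen}.
\item More recently, \citet{GHL} obtained the limiting variance under dependence when $\bX$ has a continuous Lebesgue density. \citet{CHC} proved a studentized null CLT for a related coefficient on metric spaces, and \citet{CGP} applied martingale methods to Chatterjee's coefficient with a scalar covariate.
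\end{enumerate}
The proof below uses none of these results. It is simpler than that of \citet{HH} in three respects.
\begin{enumerate}[itemsep=0ex,label=(\arabic*)]
\item The ranks are never approximated by independent variables. One summation by parts makes $\xi_n$ a martingale, and normality follows from a Taylor expansion.
\item One rescaling lemma gives both $\kq_m$ and $\ko_m$. It needs no area formula, no projection onto tangent planes, and no matching of upper and lower bounds.
\item Distant neighbors need no estimate. The graph has exactly $n$ edges, and the same rescaling shows that almost all of them are short.
\end{enumerate}

Several ideas are borrowed. \citet{HPW} and \citet{Jan} used martingales to count the visible edges of a graph whose vertices are uncovered in random order. We run that process backwards, and we have not seen the resulting identity for $\xi_n$ (Lemma~\ref{lem:mart}) elsewhere. Theorem~\ref{thm:graph} belongs to the classical family of permutation CLTs, such as that of \citet{SH}, and the last step of its proof is the standard characteristic function argument for martingales \citep{Bro}. Local rescaling is the usual way to find NN constants; see \citet{Dev}, \citet{Hen} and, on manifolds, \citet{PY}.

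\subsection{Proof sketch}\label{sec:sketch}

Let $\G$ be the directed graph on $[n]:=\{1,\ldots,n\}$ with the $n$ edges $i\to N(i)$. Its numbers of NN pairs and NN triples are
\[
Q_n:=\#\{i:N(N(i))=i\},\qquad T_n:=\#\{(i,j):i\ne j,\ N(i)=N(j)\}.
\]
The geometry enters through two lemmas. The first is classical \citep{BB}.

\begin{lemma}[Bounded degree]\label{lem:deg}
In a finite set of distinct points of $\R^d$, each point is a nearest neighbor, ties included, of at most $3^d$ others.
\end{lemma}

\begin{lemma}[Pairs and triples]\label{lem:lln}
Under conditions (i) and (ii), $Q_n/n\to\kq_m$ and $T_n/n\to\ko_m$ in $L^1$.
\end{lemma}

The rest is combinatorial. Let $N:[n]\to[n]$ be any random map without fixed points, and let $(R_1,\ldots,R_n)$ be a uniform random permutation independent of $N$. Define $\xi_n$, $\G$, $Q_n$ and $T_n$ as above.

Delete the vertices one at a time, lowest rank first. When $k$ vertices remain, they form the set $A_k:=\{i:R_i>n-k\}$. Let $e_k$ be the number of edges with both ends in $A_k$, and let $\deg_k(u)$ be the number of these edges that have $u$ as an end. A mutual pair counts as two edges. Let $u_k$ be the vertex deleted next, so that $A_{k-1}=A_k\setminus\{u_k\}$, and put
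\[
\Delta_k:=\deg_k(u_k)-\frac{2e_k}{k},\qquad \F_k:=\sigma(N,A_k,A_{k+1},\ldots,A_n).
\]
Then $\F_n\subset\cdots\subset\F_0$, and $\Delta_k$ is $\F_{k-1}$-measurable.

\begin{lemma}[Exact martingale representation]\label{lem:mart}
We have $\E(\Delta_k\mid\F_k)=0$ for every $k\in[n]$, and
\[
\xi_n=-\frac1{n-1}-\frac2{n^2-1}\sum_{k=1}^nk\Delta_k.
\]
\end{lemma}

\begin{theorem}[CLT on a graph of bounded degree]\label{thm:graph}
Suppose that the in-degrees of $\G$ are almost surely at most a constant $C$, and that $Q_n/n\to\kq$ and $T_n/n\to\ko$ in $L^1$ for some constants $\kq$ and $\ko$. Then $\sqrt n\,\xi_n\to N(0,\sigma^2)$ in distribution, where $\sigma^2:=\frac25+\frac25\kq+\frac45\ko$.
\end{theorem}

Theorem~\ref{thm:main} follows at once. Under its hypotheses $Y$ has no atoms, so the ranks form a uniform permutation independent of $N$. By (ii), $\mu$ has no atoms either, so the $\bX_i$ are almost surely distinct. Lemmas~\ref{lem:deg} and~\ref{lem:lln} then verify the hypotheses of Theorem~\ref{thm:graph}, with $C=3^d$, $\kq=\kq_m$ and $\ko=\ko_m$.

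\section{Proofs}

Beyond basic probability and measure theory, we use two textbook facts.
\begin{itemize}[itemsep=0ex]
\item \emph{Lebesgue's differentiation theorem} \citep[Theorem 3.20]{Fol}. If $g$ is integrable on an open subset of $\R^m$, then almost every $\bz$ in that set is a Lebesgue point: $\int_D|g(\bz+h\bw)-g(\bz)|\ds\bw\to0$ as $h\downarrow0$, for every ball $D$.
\item \emph{The Efron--Stein inequality} \citep[Theorem 3.1]{BLM}. Let $Z$ be a bounded function of $n$ independent variables. If replacing any one of them by an independent copy changes $Z$ by at most $b$ almost surely, then $\Var(Z)\le nb^2/2$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:graph}}

Put $\zeta_k:=-2n^{-3/2}k\Delta_k$ and $v_k:=\E(\zeta_k^2\mid\F_k)$. By Lemma~\ref{lem:mart}, it suffices to show that $\sum_k\zeta_k\to N(0,\sigma^2)$. Since $|\Delta_k|\le C+1$, we have $\zeta_k=O(n^{-1/2})$ and $v_k=O(n^{-1})$. All $O(\cdot)$ bounds in this proof are deterministic and uniform in $k$.

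\medskip\noindent\emph{Step 1: the conditional variances.}
Given $\F_k$, the vertex $u_k$ is uniform on $A_k$. With $t:=k/n$ and $S_k:=\sum_{u\in A_k}\deg_k(u)^2$, this gives
\begin{equation}\label{eq:vk}
v_k=\frac{4k^2}{n^3}\Big\{\frac{S_k}k-\Big(\frac{2e_k}k\Big)^2\Big\}=\frac4n\Big\{t\,\frac{S_k}n-4\Big(\frac{e_k}n\Big)^2\Big\}.
\end{equation}
Writing $J_i:=\{i,N(i)\}$, we have
\begin{equation}\label{eq:sums}
e_k=\sum_i\ind\{J_i\subset A_k\},\qquad S_k=\sum_{i,j}|J_i\cap J_j|\,\ind\{J_i\cup J_j\subset A_k\}.
\end{equation}
There are $n+Q_n$ ordered pairs $(i,j)$ with $J_i=J_j$. There are $T_n+2(n-Q_n)$ with $|J_i\cap J_j|=1$: either $i\neq j$ and $N(i)=N(j)$, or exactly one of $N(i)=j$ and $N(j)=i$ holds.

Given $N$, the set $A_k$ is a uniform $k$-subset of $[n]$. It contains a given set of size $s$ with probability
\[
p_s=\prod_{l=0}^{s-1}\frac{(k-l)_+}{n-l},
\]
which is $t^s+O(n^{-1})$ for $s\le3$. The factors are nonincreasing in $l$, so $p_{s+s'}\le p_sp_{s'}$. Thus the indicators of disjoint sets in \eqref{eq:sums} have nonpositive conditional covariance. By the degree bound, each sum in \eqref{eq:sums} has $O(n)$ terms with nonzero coefficient, and the set in each such term meets those of only $O(1)$ others. Hence $\Var(e_k\mid N)$ and $\Var(S_k\mid N)$ are $O(n)$, while
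\[
\E(e_k\mid N)=np_2,\qquad \E(S_k\mid N)=2(n+Q_n)p_2+(T_n+2n-2Q_n)p_3.
\]
It follows that
\[
\frac{e_k}n=t^2+o(1),\qquad \frac{S_k}n=2(1+\kq)t^2+(\ko+2-2\kq)t^3+o(1),
\]
where the errors tend to zero in $L^1$, uniformly in $k$. The first estimate may be squared because $0\le e_k/n\le1$. Summing \eqref{eq:vk} over $k$ now gives a Riemann sum, and
\begin{equation}\label{eq:var}
\sum_{k=1}^nv_k\longrightarrow4\int_0^1\big\{2(1+\kq)t^3+(\ko-2-2\kq)t^4\big\}\ds t=\sigma^2\quad\text{in }L^1.
\end{equation}

\medskip\noindent\emph{Step 2: normality.}
Fix $\theta\in\R$ and set $Z_k:=\exp\sum_{j=k+1}^n(\mathrm i\theta\zeta_j+\theta^2v_j/2)$. Then $Z_k$ is $\F_k$-measurable, $Z_k=O(1)$, and $Z_n=1$. Since $\E(\zeta_k\mid\F_k)=0$, Taylor's formula gives
\[
\E(Z_{k-1}\mid\F_k)=Z_k\,e^{\theta^2v_k/2}\big\{1-\theta^2v_k/2+O(n^{-3/2})\big\}=Z_k+O(n^{-3/2}).
\]
Taking expectations and summing over $k$, we get $\E Z_0\to1$. The sum $\sum_kv_k$ is bounded, so by \eqref{eq:var} we may replace it by $\sigma^2$ in $\E Z_0$. Therefore $\E\exp(\mathrm i\theta\sum_k\zeta_k)\to e^{-\theta^2\sigma^2/2}$. \qed

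\subsection{Proof of Lemma~\ref{lem:mart}}

Given $\F_k$, the vertex $u_k$ is uniform on $A_k$, and the average of $\deg_k$ over $A_k$ is $2e_k/k$. This proves the first claim.

The edge $i\to N(i)$ lies inside $A_k$ for exactly $\min\{R_i,R_{N(i)}\}$ values of $k$. Hence $\sum_i\min\{R_i,R_{N(i)}\}=\sum_ke_k$. Also $\deg_k(u_k)=e_k-e_{k-1}$, with $e_0=0$ and $e_n=n$. Summation by parts gives
\[
\sum_{k=1}^nk\Delta_k=\sum_{k=1}^n\big\{k(e_k-e_{k-1})-2e_k\big\}=n(n+1)-3\sum_{k=1}^ne_k.
\]
Solving for $\sum_ke_k$ and substituting into \eqref{eq:xi} proves the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:lln}}

Put $C:=3^d$ and $h:=n^{-1/m}$. For $K>0$, write $i\Rightarrow j$ if $\bX_j$ is the \emph{unique} NN of $\bX_i$ and $\|\bX_i-\bX_j\|\le Kh$. These short edges form a subgraph of $\G$ that does not depend on how ties are broken. Its numbers of edges, pairs and triples are
\begin{gather*}
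L_n^K:=\#\{(i,j):i\Rightarrow j\},\qquad Q_n^K:=\#\{(i,j):i\Rightarrow j,\ j\Rightarrow i\},\\
T_n^K:=\#\{(i,j,k)\text{ distinct}:i\Rightarrow k,\ j\Rightarrow k\}.
\end{gather*}
We shall prove that
\begin{equation}\label{eq:means}
\lim_{K\to\infty}\lim_{n\to\infty}\frac1n\big(\E L_n^K,\ \E Q_n^K,\ \E T_n^K\big)=(1,\kq_m,\ko_m).
\end{equation}

\medskip\noindent\emph{Step 1: \eqref{eq:means} implies the lemma.}
By Lemma~\ref{lem:deg}, deleting one edge lowers each count by at most $2C$. Since $\G$ has $n$ edges, $0\le T_n-T_n^K\le2C(n-L_n^K)$.

Now resample one point $\bX_l$. The short edge leaving $i\ne l$ can appear, vanish or change only if $\bX_l$ is an NN of $\bX_i$ before or after the resampling. So at most $2C+1$ edges are deleted and at most $2C+1$ are added, and $T_n^K$ changes by $O(1)$. By the Efron--Stein inequality, $\Var(T_n^K)=O(n)$. Therefore
\[
\E\Big|\frac{T_n}n-\ko_m\Big|\le2C\Big(1-\frac{\E L_n^K}n\Big)+O(n^{-1/2})+\Big|\frac{\E T_n^K}n-\ko_m\Big|.
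\]
Let $n\to\infty$ and then $K\to\infty$. The same argument applies to $Q_n$.

\medskip\noindent\emph{Step 2: one calculation for all three means.}
Each count enumerates configurations of a root $\bx$ and $r\le2$ further sample points $\by=(\by_1,\ldots,\by_r)$ within distance $Kh$ of it. The points must satisfy a constraint $\by\in\Gamma(\bx)$, and a region $W(\bx,\by)$ must contain none of the other $n-1-r$ sample points. With $\rho_j:=\|\by_j-\bx\|$, these are as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
count & $r$ & constraint $\Gamma(\bx)$ & empty region $W(\bx,\by)$\\
\midrule
$L_n^K$ & $1$ & none & $B(\by_1,\rho_1)$\\
$Q_n^K$ & $1$ & none & $B(\by_1,\rho_1)\cup B(\bx,\rho_1)$\\
$T_n^K$ & $2$ & $\max(\rho_1,\rho_2)<\|\by_1-\by_2\|$ & $B(\by_1,\rho_1)\cup B(\by_2,\rho_2)$\\
\bottomrule
\end{tabular}
\end{center}
Fix one row. Given $\bX_1=\bx$, the expected number of configurations rooted at $\bX_1$ is
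\begin{equation}\label{eq:root}
a_n^K(\bx)=(n-1)\cdots(n-r)\int\ind\Big\{\by\in\Gamma(\bx),\ \max_j\rho_j\le Kh\Big\}\big\{1-\mu(W(\bx,\by))\big\}^{n-1-r}\ds\mu^{\otimes r}(\by).
\end{equation}
By exchangeability, the mean of the count is $n\int a_n^K\ds\mu$. By Lemma~\ref{lem:deg}, $a_n^K\le C^2$. The limit of \eqref{eq:root} comes from the following lemma, which is the only place where the manifold is used.

\begin{lemma}[Rescaling]\label{lem:zoom}
For $\mu$-almost every $\bx$, there are a constant $c>0$ and maps $\phi_n:\R^m\to\R^d$ with $\phi_n(\bm0)=\bx$ that have the following properties. For $\bw=(\bw_1,\ldots,\bw_r)\in(\R^m)^r$, write $\phi_n(\bw):=(\phi_n(\bw_1),\ldots,\phi_n(\bw_r))$.
\begin{enumerate}[itemsep=0ex,label=(\alph*)]
\item For all $\bu,\bu'\in\R^m$, we have $h^{-1}\|\phi_n(\bu)-\phi_n(\bu')\|\to c\|\bu-\bu'\|$.
\item Let $r\ge1$ and $K>0$. Suppose that Borel functions $F_n:(\R^d)^r\to[0,1]$ vanish outside $B(\bx,Kh)^r$ for large $n$, and that $F_n(\phi_n(\bw))\to F(\bw)$ for almost every $\bw$. Then
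\[
n^r\int F_n\ds\mu^{\otimes r}\longrightarrow\int_{(\R^m)^r}F(\bw)\ds\bw.
\]
\end{enumerate}
\end{lemma}

Fix such an $\bx$. The table also defines sets $\Gamma(\bm0)\subset(\R^m)^r$ and $W(\bm0,\bw)\subset\R^m$ for points of $\R^m$. Membership in $\Gamma$ and $W$ is decided by comparing distances, and by (a) every strict comparison in $\R^m$ is preserved by $\phi_n$ for large $n$. We apply (b) twice.

First fix $\bw$. By (a), the set $W(\bx,\phi_n(\bw))$ lies within distance $O(h)$ of $\bx$. Its indicator, evaluated at $\phi_n(\bu)$, converges to $\ind\{\bu\in W(\bm0,\bw)\}$ for all $\bu$ outside at most two spheres. So (b), for functions of one point, gives
\[
n\,\mu\{W(\bx,\phi_n(\bw))\}\longrightarrow\lambda\{W(\bm0,\bw)\}.
\]

Next let $F_n$ be the integrand in \eqref{eq:root}. Exclude the null set of $\bw$ for which some $\|\bw_j\|$ equals $K/c$ or, when $r=2$, equals $\|\bw_1-\bw_2\|$. For all other $\bw$, (a) and the last display give the limit of $F_n(\phi_n(\bw))$, and (b) yields
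\[
\lim_{n\to\infty}a_n^K(\bx)=\int_{\Gamma(\bm0)}\ind\Big\{\max_j\|\bw_j\|\le K/c\Big\}\,e^{-\lambda\{W(\bm0,\bw)\}}\ds\bw.
\]
Let $K\to\infty$ by monotone convergence; the result no longer depends on $\bx$. Since $a_n^K\le C^2$, both limits commute with integration over $\bx$, and
\begin{equation}\label{eq:limit}
\lim_{K\to\infty}\lim_{n\to\infty}\int a_n^K\ds\mu=\int_{\Gamma(\bm0)}e^{-\lambda\{W(\bm0,\bw)\}}\ds\bw.
\end{equation}

\medskip\noindent\emph{Step 3: the constants.}
In the third row, the right side of \eqref{eq:limit} is the definition of $\ko_m$. In the first two rows, $\lambda\{W(\bm0,\bw)\}=\beta\,\lambda\{B(\bm0,\|\bw\|)\}$ for a constant $\beta$, so the right side equals $\int_0^\infty e^{-\beta s}\ds s=1/\beta$. In the first row, $\beta=1$.

In the second row, the two balls overlap in two caps whose height is half the radius. Slicing perpendicular to the line of centers and substituting $t=1-s^2$, we find
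\[
\beta=2-\frac{\int_{1/2}^1(1-s^2)^{(m-1)/2}\ds s}{\int_0^1(1-s^2)^{(m-1)/2}\ds s}=2-I_{3/4}\Big(\frac{m+1}2,\frac12\Big)=\frac1{\kq_m}.
\]
This proves \eqref{eq:means}. \qed

\section{Proofs of the remaining results}

\subsection{Proof of Lemma~\ref{lem:deg}}

Place the point at the origin, and suppose it is an NN of two distinct points $\bm a$ and $\bm b$. Then $\|\bm a-\bm b\|\ge\max(\|\bm a\|,\|\bm b\|)$, so
\[
2\langle\bm a,\bm b\rangle\le\min(\|\bm a\|^2,\|\bm b\|^2)\le\|\bm a\|\,\|\bm b\|.
\]
Thus $\bm a/\|\bm a\|$ and $\bm b/\|\bm b\|$ are at distance at least $1$. The open balls of radius $1/2$ around all such unit vectors are disjoint and lie in $B(\bm0,3/2)$. By volume, there are at most $3^d$ of them. \qed

\subsection{Proof of Lemma~\ref{lem:zoom}}

Cover $\M$ by the images of countably many parametrizations $\phi:V\to\M$. Here $V\subset\R^m$ is open, $\phi$ is $C^1$ with injective derivative, and $\phi$ is a homeomorphism onto a relatively open subset of $\M$. Being locally Lipschitz, $\phi$ maps $\lambda$-null sets to $\mathcal H^m$-null sets. By (ii), the measure $A\mapsto\mu(\phi(A))$ on $V$ therefore has a Lebesgue density $g$. By the differentiation theorem, $\mu$-almost every $\bx$ equals $\phi(\bz)$ for one of these parametrizations and a Lebesgue point $\bz$ with $g(\bz)>0$. Fix such an $\bx$.

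Invertible affine changes of coordinates preserve Lebesgue points. After a translation and a linear change, $\bz=\bm0$ and $\phi'(\bm0)$ is an isometry. After a further dilation, $g(\bm0)=1$ and $\phi'(\bm0)$ is $c$ times an isometry, for some $c>0$. Shrinking $V$, we may also assume that $\|\phi(\bu)-\bx\|\ge c\|\bu\|/2$ on $V$. Define $\phi_n(\bu):=\phi(h\bu)$ if $h\bu\in V$, and $\phi_n(\bu):=\bx$ otherwise. Then (a) follows from the differentiability of $\phi$ at $\bm0$.

For (b), put $D:=B(\bm0,2K/c)\subset\R^m$. For large $n$ we have $hD\subset V$ and, since $\phi(V)$ is open in $\M$, also $\M\cap B(\bx,Kh)\subset\phi(V)$. The lower bound on $\|\phi(\bu)-\bx\|$ then gives $\M\cap B(\bx,Kh)\subset\phi(hD)$. As $nh^m=1$, a change of variables yields
\begin{equation}\label{eq:change}
n^r\int F_n\ds\mu^{\otimes r}=\int_{D^r}F_n(\phi_n(\bw))\prod_{j=1}^rg(h\bw_j)\ds\bw.
\end{equation}
Because $\bm0$ is a Lebesgue point, $g(h\,\cdot)\to1$ in $L^1(D)$, and so the product tends to $1$ in $L^1(D^r)$. Since $0\le F_n\le1$, dominated convergence shows that \eqref{eq:change} tends to $\int_{D^r}F$. By (a), $F$ vanishes almost everywhere outside $D^r$. \qed

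\begin{remark}\label{rem:immersed}
Theorem~\ref{thm:main} also holds when $\M$ is a countable union of embedded $m$-dimensional $C^1$ patches, and in particular when it is immersed. Let $P=\phi(V)$ be a patch. The density theorem for Radon measures \citep[Corollary 2.14]{Mat} states that $\mu(B(\bx,s)\setminus P)/\mu(B(\bx,s))\to0$ as $s\downarrow0$, for $\mu$-almost every $\bx\in P$. The proof above gives $n\mu(B(\bx,Kh)\cap P)=O(1)$, and hence $n\mu(B(\bx,Kh)\setminus P)\to0$. So \eqref{eq:change} holds up to an error $o(1)$, and nothing else changes.
\end{remark}

\end{document}
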